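\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Oc}{\mathcal{O}_\chi}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Ki}{K_{\infty}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Kh}{\widehat{K}}
\newcommand{\ext}{{\textstyle\bigwedge^2}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{center}
{\Large Galois Coinvariants of the Unramified Iwasawa Modules\\[1mm]
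over Arbitrary CM-Fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $p$ be an odd prime number, $K$ a CM-field, and $\Kt$ the maximal multiple $\Zp$-extension of $K$.
Miura, Murakami, Okano and Otsuki computed the order of an odd component of the Galois coinvariant of the unramified Iwasawa module for certain subfields of $\Kt$, under a rank one assumption on the primes above $p$.
We prove a formula which needs no assumption on these primes or on roots of unity, and which allows ramification over the cyclotomic $\Zp$-extension.
For $\Kt$ itself we obtain the order of the odd part for every $K$.
If some prime above $p$ splits in $K/K^+$, this part is finite exactly when the conjectures of Leopoldt and Gross both hold.
We also compute the rank of the even part when $K/\Q$ is Galois, Leopoldt's conjecture holds and the primes above $p$ split in $K/K^+$, and we classify the Galois CM-fields for which the whole coinvariant is finite.
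Finally, for every imaginary quadratic field in which $p$ does not split, we determine the coinvariant as a group, and hence the number of generators of the Iwasawa module.
\end{abstract}

\section{Introduction}
\subsection{The unramified Iwasawa modules}

Let $p$ be an odd prime number. For an algebraic extension $F$ of $\Q$, write $L_F$ for its maximal unramified abelian pro-$p$ extension and put $X_F:=\Gal(L_F/F)$.
Given a number field $K$, two choices of $F$ are of particular interest: the cyclotomic $\Zp$-extension $\Ki$ and the compositum $\Kt$ of all $\Zp$-extensions of $K$.
When $K$ is a CM-field, the main conjecture expresses the characteristic ideal of $X_{\Ki}^-$ by $p$-adic $L$-functions.
The characteristic ideal of $X_{\Kt}$, in contrast, is trivial according to Greenberg's generalized conjecture \cite{Gr01}, so other invariants are needed.
The first of these is the Galois coinvariant $(X_{\Kt})_{\Gal(\Kt/K)}$. By Nakayama's lemma, it decides whether $X_{\Kt}$ vanishes and how many generators it needs.

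Miura, Murakami, Okano and Otsuki \cite{MMOO} studied this coinvariant in two situations.
In the first, $K$ is a CM-field with $\mu_p\not\subset K$, abelian of degree prime to $p$ over a totally real field $k$, and $\chi$ is an odd character of $\Gal(K/k)$ such that $\chi(\p)=1$ for exactly one prime $\p\mid p$ of $k$.
For a certain multiple $\Zp$-extension which is unramified over $\Ki$, they expressed the order of the $\chi$-part of the coinvariant by the leading coefficient of the characteristic power series of $X_{\Ki}^\chi$.
In the second, $K$ is an imaginary quadratic field in which $p$ does not split. There they gave criteria for the cyclicity of $X_{\Kt}$ under conditions on the class group and on the $\lambda$-invariant; numerical examples followed in \cite{MMOO2}.
Later work has concentrated on fields in which $p$ splits completely.
For such a CM-field, $X_{\Kt}=0$ forces $[K:\Q]\le 6$ (Fujii \cite[Lemma 3.9]{Fu}, Jaulent \cite[Th\'eor\`eme 10]{Ja}), and Okano \cite{Ok} classified the cases of vanishing under Leopoldt's conjecture.
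Mizusawa and Okano \cite{MO} gave a presentation matrix of the coinvariant when, besides the complete splitting of $p$, the maximal abelian $p$-ramified pro-$p$ extension of $K$ has Galois group $\Zp^{r_2(K)+1}$.

The present paper treats arbitrary CM-fields and has three parts.
In ``{\it Odd part}'' (\S\ref{sec2}, \S\ref{sec3}), we extend the formula of \cite{MMOO} to every decomposition type of $p$ and to extensions which are ramified over $\Ki$ (Theorem \ref{A}), including $\Kt$ itself (Theorem \ref{B}).
In ``{\it Even part}'' (\S\ref{sec4}), we study the rank of the complementary summand (Theorem \ref{C}), and decide for Galois CM-fields when the whole coinvariant is finite (Corollary \ref{Cfin}).
In ``{\it Non-split case}'' (\S\ref{sec5}), we solve the second problem of \cite{MMOO} with no condition on the class group or on $\lambda$ (Theorem \ref{D}).

\subsection{Notation}\label{notation}

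Let $K$ be a CM-field with maximal real subfield $K^+$ and complex conjugation $J$, and put $d:=[K^+:\Q]$.
The eigenspaces of $J$ on a $\Zp$-module $M$ are $M^{\pm}$. An order $\#M$ is allowed to be $\infty$.
For a number field $F$, let $A_F$ be the $p$-part of its class group, $E_F$ its unit group, and $\mu_F$ its group of $p$-power roots of unity.
For a finite prime $v$ of $K$, let $U_v$ be the pro-$p$ completion of the unit group of $K_v$.
We write $K_n$ for the $n$-th layer of $\Ki/K$. We fix a topological generator $\gamma$ of $\Gal(\Ki/K)$ and put $S:=\gamma-1$.

Put $\Gamma:=\Gal(\Kt/K)$, and let $\Gamma_v\subset\Gamma$ be the decomposition group of $v$.
Then $\Gamma^-\simeq\Zp^d$ and $\Gamma^+\simeq\Zp^{1+\delta}$, where Leopoldt's conjecture asserts that $\delta=0$.
Let $\Kh$ be the fixed field of $\Gal(\Kt/\Ki)^+$, that is, the compositum of $\Ki$ and all anticyclotomic $\Zp$-extensions. Thus $\Kh=\Kt$ if and only if $\delta=0$.
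For a multiple $\Zp$-extension $F/K$, we put
\[
Z_F:=(X_F)_{\Gal(F/K)},\qquad Z:=Z_{\Kt}.
\]

Let $\p_1,\dots,\p_g$ be the primes of $K^+$ above $p$, numbered so that those which split in $K$ are $\p_1,\dots,\p_r$.
Put $n_i:=[K^+_{\p_i}:\Qp]$, and choose a prime $v_i$ of $K$ above $\p_i$.

Let $k$ be a totally real subfield such that $K/k$ is Galois and $\Delta:=\Gal(K/k)$ has order prime to $p$.
The group $\Delta$ need not be abelian, and $k=K^+$ is a possible choice for every $K$.
Let $\chi$ be an irreducible $\Qpb$-valued character of $\Delta$ which is odd, i.e., $\chi(J)=-\chi(1)$.
It is afforded by a lattice $\mathcal{L}_\chi$ over the ring $\Oc$ generated over $\Zp$ by its values. The functor
$M\mapsto M^\chi:=\Hom_{\Oc[\Delta]}(\mathcal{L}_\chi,\Oc\otimes_{\Zp}M)$
is exact, and it is the usual $\chi$-part if $\chi(1)=1$. The rank of $M^\chi$ is always taken over $\Oc$.
For a prime $\p\mid p$ of $k$, let $r_\p$ be the rank of the part of $\mathcal{L}_\chi$ fixed by a decomposition group of $\p$, and put $r_\chi:=\sum_{\p\mid p}r_\p$.
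Let $s_\p$ be the number of primes above $\p$ in the cyclotomic $\Zp$-extension $k_\infty$ of $k$.
Finally, let
\[
f_\chi(S)=\sum_{j}a_jS^j\in\Oc[[S]]\qquad(a_j:=0\text{ for }j<0)
\]
be a characteristic power series of $X_{\Ki}^\chi$, and $f_\chi^*$ its first non-zero coefficient.
One has $a_j=0$ for $j<r_\chi$, and Gross's conjecture amounts to $a_{r_\chi}\neq0$ (see \cite{FG,Gro}).
This is known if $\chi(1)=1$ and $r_\chi\le1$ \cite[Proposition 2.13]{Gro}, and if $K/\Q$ is abelian \cite{Gr73}.
Also $\delta=0$ if $K/\Q$ is abelian \cite{Br}.

\subsection{Main theorems of ``{\it Odd part}''}

Let $F$ be a multiple $\Zp$-extension of $K$ which is Galois over $k$ and satisfies $\Ki\subset F\subset\Kh$.
Put $H:=\Gal(F/\Ki)$. For a prime $v\mid p$ of $K$, let $I_v\subset H$ be the inertia group of the primes above $v$. We define
\[
i_\p:=\rank\Bigl(\bigoplus_{v\mid\p}I_v\Bigr)^{\chi},\qquad t:=\rank H^\chi-\sum_{\p\mid p}i_\p .
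\]

\begin{thm}\label{A}
The $\Oc[[S]]$-module $((X_F)_H)^\chi$ is finitely generated and torsion, has no non-trivial finite submodule, and has the characteristic power series
\begin{equation}\label{charY}
\frac{f_\chi(S)}{S^{t}}\prod_{\p\mid p}\left(\frac{(1+S)^{s_\p}-1}{S}\right)^{i_\p}.
\end{equation}
Consequently,
\[
\#Z_F^\chi=\#\,\Oc\Big/\Bigl(a_t\prod_{\p\mid p}s_\p^{\,i_\p}\Bigr).
\]
This is finite if and only if $t=r_\chi$ and $a_{r_\chi}\ne0$, and in that case $a_t=f_\chi^*$.
\end{thm}

As in \cite{MMOO}, let $\Kt'$ be the largest multiple $\Zp$-extension of $K$ which contains $\Ki$ and is unramified over it. Let $\Kt_\chi\subset\Kt'$ correspond to the $\chi$-isotypic quotient of $\Gal(\Kt'/\Ki)$.

\begin{cor}\label{Acor}
For every odd $\chi$, we have
\[
\#Z_{\Kt_\chi}^\chi=\#\,\Oc/a_{r_\chi},
\qquad
\#Z_{\Kh}^\chi=\#\,\Oc\Big/\Bigl(a_{r_\chi}\prod_{\p\mid p}s_\p^{\,\chi(1)[k_\p:\Qp]-r_\p}\Bigr).
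\]
If $\delta=0$, the first formula also holds for $\Kt'$, and the second for $\Kt$.
In particular, if $k=\Q$ and $K/\Q$ is abelian, then $\#Z^\chi=\#\,\Oc/f_\chi^*$, however $p$ decomposes in $K$.
\end{cor}

\begin{rem}
The formula of \cite[Theorem 1.1]{MMOO} is the first one above, in the case where $\Delta$ is abelian, $r_\chi=1$ and $\mu_p\not\subset K$.
The last assertion was obtained in \cite[Corollary 1.3]{MMOO} when $p$ splits completely.

The factors $s_\p$ cannot be omitted. Take $p=3$, and let $F_9$ and $F_{61}$ be the cyclic cubic fields of conductors $9$ and $61$. The prime $3$ splits in $F_{61}$, because $3\equiv5^3 \pmod{61}$.
Let $k$ be one of the two other cubic subfields of $F_9F_{61}$, and $K:=k(\sqrt{-1})$.
Then $g=1$, $r=0$ and $n_1=s_{\p_1}=3$, so that $\#Z^-=27\cdot\#\,\Z_3/f_\chi^*$.
\end{rem}

Next we take $k=K^+$, so that $\sum a_jS^j$ is a characteristic power series of $X_{\Ki}^-$. We put $s_i:=s_{\p_i}$ and $q:=\#\Gal(L_K\cap\Kt/K)^-$.
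The following theorem covers $\Kt$ for all CM-fields.

\begin{thm}\label{B}
Let $p$ be an odd prime number and $K$ a CM-field.
\begin{itemize}
\item[{\rm(i)}] If $\delta=0$, then
$\displaystyle \#Z^-=\#(\Zp/a_r)\prod_{i\le r}s_i^{\,n_i-1}\prod_{i>r}s_i^{\,n_i}$.
\item[{\rm(ii)}] If $\delta>0$ and $r>0$, then $Z^-$ is infinite.
\item[{\rm(iii)}] If $\delta>0$ and $r=0$, then
$\displaystyle \#Z^-=\frac{q^{\delta}\,\#A_K^-}{\#\mu_K}\prod_{i=1}^g[\Gamma^+:\Gamma_{v_i}^+]^{n_i}$.
\end{itemize}
In particular, if $r>0$, then $Z^-$ is finite if and only if Leopoldt's conjecture and Gross's conjecture both hold for $K$ and $p$.
\end{thm}

We do not prove new cases of these two conjectures. The theorem shows that, for $r>0$, any formula which gives a finite value for $\#Z^-$ would prove both of them.

\subsection{Main theorems of ``{\it Even part}''}

The even part is usually infinite, and we ask for its rank. Put $e:=\sum_{i<j}n_in_j$.

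\begin{thm}\label{C}
Let $p$ be an odd prime number and $K$ a CM-field with $\delta=0$.
\begin{itemize}
\item[{\rm(i)}] If $g=1$, then $Z^+$ is finite.
\item[{\rm(ii)}] If $r<g$, then $e-d+g-r\le\rank_{\Zp}Z^+\le e-\sum_{i\le r}n_i$.
The two bounds agree if $n_i=1$ for all $i>r$.
\item[{\rm(iii)}] If $r=g\ge2$, then $\rank_{\Zp}Z^+=e-d+\varepsilon$ with $\varepsilon\in\{0,1\}$, and $\varepsilon=1$ if $g=2$.
\item[{\rm(iv)}] Suppose that $r=g\ge3$ and that $K/\Q$ is Galois. Then $\varepsilon=1$ if and only if the decomposition field of $v_1$ is abelian over $\Q$ and its maximal real subfield is a compositum of quadratic fields.
\end{itemize}
\end{thm}

For example, let $K$ be an imaginary abelian field of degree $2d\ge4$ in which $p$ splits completely. Then, unconditionally,
\[
\rank_{\Zp}Z=\frac{d(d-3)}2+
\begin{cases}1&\text{if $K^+$ is a compositum of quadratic fields,}\\0&\text{otherwise.}\end{cases}
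\]
We have not determined the exact rank in (ii) in general, nor $\varepsilon$ for non-Galois fields with $g\ge3$. The information above is nevertheless enough for the following classification.

\begin{cor}\label{Cfin}
Let $K$ be a CM-field which is Galois over $\Q$. Then $Z$ is finite if and only if one of the following holds:
\begin{itemize}
\item[{\rm(a)}] $K$ has only one prime above $p$;
\item[{\rm(b)}] $K$ has exactly two primes above $p$, they are interchanged by $J$, and $\delta=0$;
\item[{\rm(c)}] $p$ splits completely in $K$ and $[K:\Q]\le6$.
\end{itemize}
\end{cor}

In case (c) we also obtain the order of $Z$; see Remark \ref{order}.

\subsection{Main theorem of ``{\it Non-split case}''}

Let $K$ be an imaginary quadratic field with only one prime above $p$. The group $Q:=\Gal(L_K\cap\Kt/K)$ is cyclic.
Let $\varphi\colon A_K\to Q$ be the Artin map, and write
\[
B:=\Ker\varphi=\langle x_1\rangle\oplus\dots\oplus\langle x_b\rangle,\qquad \#\langle x_j\rangle=p^{m_j}>1 .
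\]
Let $\iota_n\colon A_K\to A_{K_n}$ be the natural map. We shall see in Lemma \ref{beta} that a homomorphism
$\beta_n\colon A_K[p^n]\to A_K/p^nA_K$ is defined by the rule
\begin{equation}\label{defbeta}
\beta_n(x):=N_{K_n/K}(y),\qquad\text{where $y\in A_{K_n}$ and }(\gamma-1)y=\iota_n(x).
\end{equation}

\begin{thm}\label{D}
With this notation, the following hold.
\begin{itemize}
\item[{\rm(i)}] Let $t_j\in Q$ represent $\varphi(\beta_{m_j}(x_j))\in Q/p^{m_j}Q$. Then
\[
Z\simeq\bigl(Q\oplus\Zp\mathbf e_1\oplus\dots\oplus\Zp\mathbf e_b\bigr)\big/\langle\, p^{m_j}\mathbf e_j-t_j\mid 1\le j\le b\,\rangle .
\]
\item[{\rm(ii)}] The minimal number of generators of $X_{\Kt}$ over $\Zp[[\Gamma]]$ is $b+1$ if $Q\ne0$ and the map $\varphi\beta_1\colon B[p]\to Q/pQ$ is zero. Otherwise it is $b$.
\end{itemize}
In particular, $X_{\Kt}$ is cyclic (possibly zero) if and only if $B=0$, or $b=1$ and $Q=0$, or $b=1$ and $\varphi\beta_1(B[p])\ne0$.
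\end{thm}

Thus the number of generators is read off from $\varphi$ and the first layer $K_1$, however large $A_K$ and $\lambda$ are.
For $Q\neq0$, the cases treated in \cite[Theorem 1.5 and \S5]{MMOO} are that of a cyclic $A_K$, and that where $A_K$ has $p$-rank two, $Q$ is a direct summand, and the characteristic polynomial is separable of degree two.

\section{Proof of Theorem \ref{A}}\label{sec2}
\subsection{Preliminaries}

\begin{lem}\label{mod}
Let $Y$ be a finitely generated torsion $\Oc[[S]]$-module without non-trivial finite submodules, and $f$ a characteristic power series of $Y$. Then $\#Y/SY=\#\,\Oc/f(0)$.
\end{lem}

\begin{proof}
By the Auslander--Buchsbaum formula, $Y$ has projective dimension at most one. So it is the cokernel of a square matrix, whose determinant is $f$ up to a unit. It remains to put $S=0$.
\end{proof}

For $v\mid p$, let $U_v^0$ be the kernel of the reciprocity map $U_v\to\Gal(\Ki/K)$.

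\begin{lem}\label{ranks}
{\rm(i)} The reciprocity map $(\bigoplus_{v\mid p}U_v)^-\to\Gamma^-$ has finite kernel and cokernel.

{\rm(ii)} The ranks of $(\bigoplus_{v\mid\p}U_v)^\chi$ and $(\bigoplus_{v\mid\p}U_v/U_v^0)^\chi$ are $\chi(1)[k_\p:\Qp]$ and $r_\p$, respectively.
\end{lem}

\begin{proof}
Let $M_K$ be the maximal abelian $p$-ramified pro-$p$ extension of $K$; it is finite over $\Kt$. Class field theory gives an exact sequence
\begin{equation}\label{cft}
E_K\otimes\Zp\to\bigoplus_{v\mid p}U_v\to\Gal(M_K/K)\to A_K\to0 .
\end{equation}
Since $(E_K\otimes\Zp)^-=\mu_K$, we get (i).
By the logarithm and the normal basis theorem, $\bigoplus_{v\mid\p}U_v\otimes\Qp$ is free of rank $[k_\p:\Qp]$ over $\Qp[\Delta]$.
The group $U_v/U_v^0$ is an open subgroup of $\Gal(\Ki/K)$, on which $\Delta$ acts trivially. Hence $\bigoplus_{v\mid\p}U_v/U_v^0$ is the permutation module on the primes above $\p$, and Frobenius reciprocity gives (ii).
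\end{proof}

\subsection{Galois coinvariants}

We compare $(X_F)_H$ with $X_{\Ki}$ by means of the modules
\[
\mathcal W:=\Gal(L_F/\Ki)^{\rm ab},\qquad\mathcal I:=\bigoplus_{w\mid p}I_w .
\]
Here $w$ runs over the finitely many primes of $\Ki$ above $p$, and $I_w:=I_v$ if $w\mid v$.
The group $\Gal(\Ki/k)=\Delta\times\Gal(\Ki/K)$ acts on both modules; an element $\sigma$ maps $I_w$ to $I_{\sigma w}$ through its action on $H$.
When $F/\Ki$ is unramified, the next proposition reduces to the sequence used in \cite[Lemma 1]{Oz} and \cite[Lemma 2.4]{MMOO}.

\begin{prop}\label{two}
There are exact sequences of $\Zp[[\Gal(\Ki/k)]]$-modules
\begin{gather}
0\to((X_F)_H)^-\to\mathcal W^-\to H\to0,\label{ex1}\\
0\to\mathcal I^-\to\mathcal W^-\to X_{\Ki}^-\to0.\label{ex2}
\end{gather}
\end{prop}

\begin{proof}
The five-term homology sequence of $1\to X_F\to\Gal(L_F/\Ki)\to H\to1$ ends with
\[
\ext H\to(X_F)_H\to\mathcal W\to H\to0 .
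\]
As $F\subset\Kh$, the element $J$ acts as $-1$ on $H$, and so trivially on $\ext H$. This proves \eqref{ex1}.

The projective limit of the sequences \eqref{cft} for the fields $K_n$ is an exact sequence
\[
\mathcal E_\infty\to\bigoplus_{w\mid p}\mathcal U_w\to\mathfrak X\to X_{\Ki}\to0 .
\]
Here $\mathcal E_\infty=\varprojlim E_{K_n}\otimes\Zp$, the module $\mathfrak X$ is the $p$-ramified Iwasawa module of $\Ki$, and $\mathcal U_w$ maps onto the inertia group of $w$ in $\mathfrak X$.
The quotient $\mathcal W$ of $\mathfrak X$ corresponds to the largest subextension which is unramified over $F$.
It is therefore obtained by dividing out the images of the kernels of the surjections $\mathcal U_w\to I_w$, and we get an exact sequence
\[
\mathcal E_\infty\to\mathcal I\to\mathcal W\to X_{\Ki}\to0 .
\]
Now $\mathcal E_\infty^-=\varprojlim\mu_{K_n}$ is $0$ or $\Zp(1)$.
For large $n$, the element $\gamma^{p^n}-1$ kills $\mathcal I$ and has finite cokernel on $\mathcal E_\infty^-$.
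So the image of $\mathcal E_\infty^-$ in $\mathcal I$ is finite. It is zero because $\mathcal I$ is free over $\Zp$. This proves \eqref{ex2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} and Corollary \ref{Acor}]
Since $p\nmid\#\Delta$, a prime of $\Ki$ above $\p$ is the same as a pair consisting of a prime of $K$ and a prime of $k_\infty$ above $\p$. Moreover $\gamma$ acts trivially on $H$. Hence
\[
\mathcal I^\chi\simeq\bigoplus_{\p\mid p}\bigl(\Oc[[S]]/((1+S)^{s_\p}-1)\bigr)^{\oplus i_\p},
\qquad
H^\chi\simeq(\Oc[[S]]/S)^{\oplus\rank H^\chi}.
\]
The module $X_{\Ki}^-$ is finitely generated and torsion, and has no non-trivial finite submodule \cite[Proposition 13.28]{Wa}.
By \eqref{ex2} the same holds for $\mathcal W^\chi$, and by \eqref{ex1} for $Y:=((X_F)_H)^\chi$.
The multiplicativity of characteristic ideals gives \eqref{charY}. In particular $a_j=0$ for $j<t$, and the value of \eqref{charY} at $S=0$ is $a_t\prod_\p s_\p^{i_\p}$.
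Since $Z_F^\chi=Y/SY$, Lemma \ref{mod} gives the order of $Z_F^\chi$.

The group $I_v$ is the image of $U_v^0$ in $H$. For $F=\Kh$ we have $H\simeq\Gamma^-$, so Lemma \ref{ranks} yields
\[
\rank H^\chi=\chi(1)[k:\Q],\qquad i_\p=\chi(1)[k_\p:\Qp]-r_\p,\qquad t=r_\chi .
\]
This proves the second formula of the corollary, and confirms that $a_j=0$ for $j<r_\chi$.
For a general $F$, the same lemma gives $t\le\rank(H/\sum_vI_v)^\chi\le r_\chi$. The last assertion of the theorem follows.

The group $\Gal(\Kt'/\Ki)$ is the maximal torsion-free quotient of $\Gal(\Kt/\Ki)$ in which all the $U_v^0$ die. By Lemma \ref{ranks}, its $\chi$-part has rank $r_\chi$.
The field $\Kt_\chi$ lies in $\Kh$ because $\chi$ is odd, and $\Kt'$ lies in $\Kh$ if $\delta=0$. For these fields $i_\p=0$ and $t=r_\chi$, which gives the first formula.
Finally, if $k=\Q$ and $K/\Q$ is abelian, then $s_\p=1$, $\delta=0$ and $a_{r_\chi}\ne0$.
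\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec3}

Part (i) is Corollary \ref{Acor} for $k=K^+$. For the other parts, and for \S\ref{sec4}, we describe $Z$ in terms of decomposition groups.

\subsection{An exact sequence from central class field theory}

Put $\mathcal N_v:=\Ker(U_v\to\Gamma)$ for each finite prime $v$, and define
\[
C:=\ext\Gamma\Big/\sum_{v\mid p}\ext\Gamma_v,\qquad
\mathcal E:=\{u\in E_K\otimes\Zp\mid u\in\mathcal N_v\text{ for all }v\mid p\}.
\]
Let $\mathcal T$ be the quotient of the finite group $\Gal(M_K/\Kt)$ by the image of $\bigoplus_{v\mid p}\mathcal N_v$.
Since $\Gamma$ is torsion-free, we have $\mathcal E^-=\mu_K$.
The following is a form of the classical description of central class fields (see \cite{Fr}, and \cite[\S2.2]{Ok} for its use in this context). We include the proof, since we shall need the diagram in it.

\begin{prop}\label{central}
There is a $J$-equivariant exact sequence $\mathcal E\to C\to Z\to\mathcal T\to0$.
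\end{prop}

\begin{proof}
Let $G$ and $G_v$ be the Galois groups of the maximal pro-$p$ extensions of $K$ and $K_v$. Let $N$ and $N_v$ be the kernels of $G\to\Gamma$ and $G_v\to\Gamma_v$, and put
\[
\mathfrak Z:=N/[N,G],\qquad\mathfrak Z_v:=N_v/[N_v,G_v].
\]
Let $\mathfrak I_v\subset\mathfrak Z_v$ be the image of the inertia subgroup of $N_v$. It contains the image of $[G_v,G_v]$.
By a theorem of Tate \cite[\S6]{Se}, $H^2(\,\cdot\,,\Q/\Z)$ vanishes for the absolute Galois group of a local or global field. Hence $H_2(G,\Zp)=H_2(G_v,\Zp)=0$.
The five-term sequences therefore give a $J$-equivariant commutative diagram with exact rows
\begin{equation}\label{diag}
\begin{CD}
0@>>>\prod_v\ext\Gamma_v@>>>\prod_v\mathfrak I_v@>>>\prod_v\mathcal N_v@>>>0\\
@.@VVV@VVV@VVV\\
0@>>>\ext\Gamma@>>>\mathfrak Z@>>>\Ker(G^{\rm ab}\to\Gamma)@>>>0.
\end{CD}
\end{equation}
The products run over all finite primes. The vertical maps are defined on them because a finite extension has only finitely many ramified primes.
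For $v\nmid p$ we have $\ext\Gamma_v=0$ and $\mathcal N_v=U_v$. So the three cokernels are $C$, $Z$ and $\mathcal T$.
By class field theory the kernel of $\prod_vU_v\to G^{\rm ab}$ is $E_K\otimes\Zp$, so the kernel of the right vertical map is $\mathcal E$. The snake lemma gives the claim.
\end{proof}

\subsection{The case where $\delta>0$ and $r>0$}

As $\mathcal E^-$ is finite, it suffices to construct a non-zero alternating form $\Gamma\times\Gamma\to\Qpb$ which is odd under $J$ and vanishes on $\Gamma_v\times\Gamma_v$ for all $v\mid p$.
We find it at a zero of a determinant of Gross type. Such zero loci in the space of $\Zp$-extensions were studied by Maksoud \cite[\S5]{Ma}.

Regard $V^\pm:=\Hom_{\Zp}(\Gamma^\pm,\Qpb)$ as spaces of homomorphisms on $\Gamma$. Put
\[
V_i:=\Hom_{\rm cont}(K_{v_i}^\times,\Qpb)\quad(i\le r),\qquad V_i:=\Hom_{\Zp}(U_{v_i}^-,\Qpb)\quad(i>r).
\]
These have dimensions $n_i+1$ and $n_i$, respectively. For $x\in V^\pm$, let $x_{(i)}\in V_i$ be its pull-back by the local reciprocity map.
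For $a\in V^+$, consider
\[
\Phi_a\colon V^-\oplus\Qpb^{\,r}\to\bigoplus_{i=1}^gV_i,\qquad
(b,c_1,\dots,c_r)\mapsto\bigl((b_{(i)}-c_ia_{(i)})_{i\le r},\ (b_{(i)})_{i>r}\bigr).
\]
Both sides have dimension $d+r$, and $\det\Phi_a$ is a homogeneous polynomial of degree $r\ge1$ in $a$ (possibly zero).
Since $\dim V^+=1+\delta\ge2$, we can fix $a\ne0$ with $\det\Phi_a=0$.
We claim that there is a non-zero $b\in V^-$ such that
\begin{equation}\label{loc}
a_{(i)}\wedge b_{(i)}=0\quad(i\le r),\qquad b_{(i)}=0\quad(i>r).
\end{equation}
If $a_{(i)}\ne0$ for all $i\le r$, then any non-zero element of $\Ker\Phi_a$ has $b\ne0$, and this $b$ will do.
Otherwise $a_{(j)}=0$ for some $j\le r$. Then the $j$-th condition in \eqref{loc} is empty, while the $i$-th condition always has codimension at most $n_i$. So the solutions form a space of dimension at least $d-\sum_{i\ne j}n_i>0$. This proves the claim.

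The form $a\wedge b$ is non-zero and odd. By \eqref{loc} it vanishes on $\Gamma_{v_i}$ for $i\le r$, and hence also on $\Gamma_{Jv_i}=J\Gamma_{v_i}$.
For $i>r$, the group $\Gamma_{v_i}$ is stable under $J$ and $\Gamma_{v_i}^-$ is the image of $U_{v_i}^-$. So $b$ itself vanishes on $\Gamma_{v_i}$. This proves Theorem \ref{B} (ii).

\subsection{The case where $\delta>0$ and $r=0$}

By Lemma \ref{ranks} (i), the group $\Gamma_{v_i}^-$ has rank $n_i$, and $\bigoplus_i\Gamma_{v_i}^-$ injects into $\Gamma^-$. The cokernel is $\Gal(L_K\cap\Kt/K)^-$, of order $q$.
By this injectivity and \eqref{cft}, the group $\mathcal T^-$ is the kernel of the surjection from $A_K^-$ onto that cokernel.
The odd part of the left vertical map in \eqref{diag} is the injection
\begin{equation}\label{inj}
\bigoplus_i\Gamma_{v_i}^+\otimes\Gamma_{v_i}^-\hookrightarrow\Gamma^+\otimes\Gamma^- .
\end{equation}
Therefore
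\[
\#\mathcal T^-=\#A_K^-/q,\qquad\#C^-=q^{1+\delta}\prod_i[\Gamma^+:\Gamma_{v_i}^+]^{n_i}.
\]
If $C^-$ is infinite, both sides of (iii) are infinite. Suppose that $C^-$ is finite. By Proposition \ref{central}, it remains to show that $\mathcal E^-=\mu_K\to C^-$ is injective.

Assume that $\zeta\neq1$ lies in the kernel; in particular $\mu_p\subset K$.
Then $\zeta$ lifts to an element $z\in(\prod_v\mathfrak I_v)^-$ with trivial image in $\mathfrak Z$.
The element $(\#\mu_K)z$ lies in the kernel of \eqref{inj}, so it is zero.
Hence the component of $z$ at $v:=v_1$ is a non-trivial torsion element of $\mathfrak Z_v$.

We show that, on the contrary, $\mathfrak Z_v$ is torsion-free. Put $n:=n_1$. As $C^-$ is finite, $\Gamma_v$ has rank $\rho:=n+1+\delta$.
Since $G_v^{\rm ab}$ has rank $2n+1$ and $H_2(G_v,\Zp)=0$, we have
\[
\rank_{\Zp}\mathfrak Z_v=\tbinom\rho2+2n+1-\rho .
\]
On the other hand, we have the exact sequence
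\[
0\to H^1(\Gamma_v,\Fp)\to H^1(G_v,\Fp)\to\Hom(\mathfrak Z_v,\Fp)\to H^2(\Gamma_v,\Fp)\to H^2(G_v,\Fp).
\]
Because $\mu_p\subset K_v$, the space $H^1(G_v,\Fp)$ has dimension $2n+2$, and by local duality the cup product on it, with values in $H^2(G_v,\Fp)\simeq\Fp$, is non-degenerate.
The subspace $H^1(\Gamma_v,\Fp)$ has dimension $\rho>n+1$, so it is not totally isotropic. Hence the last map is non-zero, and
\[
\dim_{\Fp}\mathfrak Z_v/p\mathfrak Z_v=(2n+2-\rho)+\tbinom\rho2-1=\rank_{\Zp}\mathfrak Z_v .
\]
Thus $\mathfrak Z_v$ is torsion-free. This contradiction completes the proof of Theorem \ref{B}.

\section{Proof of Theorem \ref{C}}\label{sec4}
\subsection{Reduction to linear algebra}

Let $P_i$ be the projection of $\Gamma_{v_i}$ to $\Gamma^-$; it is also the projection of $\Gamma_{Jv_i}$. Put
\[
C':=\ext\Gamma^-\Big/\sum_{i=1}^g\ext P_i .
\]
This is a quotient of $C^+$. If $\delta=0$, then $(\ext\Gamma)^+=\ext\Gamma^-$ and $C'=C^+$.

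Put $W:=\Gamma^-\otimes\Qpb$. For $x\in K_v^\times$, let $[x]_v\in W$ be the projection of its local Artin symbol. Then $[x]_{Jv}=-[Jx]_v$ for $x\in K^\times$.
By Lemma \ref{ranks} (i), we have $W=\bigoplus_iW_i$, where $W_i$ is spanned by the symbols of the units at $v_i$.
More precisely, $W_i$ is identified with $U_{v_i}\otimes\Qpb$ for $i\le r$, and with $U_{v_i}^-\otimes\Qpb$ for $i>r$. So $\dim W_i=n_i$.

For $i>r$, the group $P_i$ spans $W_i$.
For $i\le r$, choose a generator $\pi_i\in K$ of a positive power of $v_i$, and put
\[
\eta_i:=\pi_i/J\pi_i,\qquad\xi_{ij}:=\sum_{v\mid\p_j}[\pi_i]_v=
\begin{cases}[\eta_i]_{v_j}&(j\le r),\\ \frac12[\eta_i]_{v_j}&(j>r).\end{cases}
\]
For $j\ne i$, the number $\eta_i$ is a unit at $v_j$, satisfies $J\eta_i=\eta_i^{-1}$, and is not a root of unity. Hence $\xi_{ij}$ is a non-zero element of $W_j$.
The reciprocity law gives $\sum_j\xi_{ij}=0$. As $\eta_i$ is not a unit at $v_i$, it follows that the span of $P_i$ is generated by $W_i$ and $\sum_{j\ne i}\xi_{ij}$.

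Now $\ext W/\bigoplus_i\ext W_i=\bigoplus_{i<j}W_i\otimes W_j$ has dimension $e$. Thus $C'\otimes\Qpb$ is the cokernel of
\[
\Psi\colon\bigoplus_{i\le r}W_i\to\bigoplus_{i<j}W_i\otimes W_j,\qquad
(u_i)_i\mapsto(u_i\otimes\xi_{ij}-\xi_{ji}\otimes u_j)_{i<j},
\]
where a term containing $u_l$ with $l>r$ is read as zero. Putting $\varepsilon:=\dim\Ker\Psi$, we obtain
\begin{equation}\label{rkC}
\rank_{\Zp}C'=e-\sum_{i\le r}n_i+\varepsilon .
\end{equation}
So far we have not used Leopoldt's conjecture.

\begin{proof}[Proof of Theorem \ref{C} {\rm(i)--(iii)}]
Since $\delta=0$, the group $\mathcal E$ injects into $\bigoplus_{v\mid p}\mathcal N_v$.
The group $\mathcal N_v$ is finite if $v$ lies above $\p_i$ with $i\le r$, and $\mathcal N_{v_i}$ has rank $n_i-1$ for $i>r$. By Proposition \ref{central},
\[
\rank_{\Zp}C'-\sum_{i>r}(n_i-1)\le\rank_{\Zp}Z^+\le\rank_{\Zp}C' .
\]
If $g=1$, the target of $\Psi$ is zero, which gives (i).
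Let $(u_i)\in\Ker\Psi$. If $r<g$, then $u_i\otimes\xi_{ig}=0$ for all $i\le r$. So $\varepsilon=0$, and (ii) follows from \eqref{rkC}.
If $r=g\ge2$, the relations $u_1\otimes\xi_{1j}=\xi_{j1}\otimes u_j$ show that $u_1$ is a multiple of $\xi_{21}$ and that it determines every $u_j$. So $\varepsilon\le1$.
For $g=2$, the kernel contains $(\xi_{21},\xi_{12})$. This proves (iii).
\end{proof}

\subsection{The case where $K/\Q$ is Galois}

We use Brumer's theorem \cite{Br}: if the $p$-adic logarithms of some algebraic $p$-adic units are linearly independent over $\Q$, then they are linearly independent over $\overline\Q$.
As in \cite{Br} and \cite{Gr73}, the Galois symmetry is what reduces our problem to linear forms with algebraic coefficients.

\begin{proof}[Proof of Theorem \ref{C} {\rm(iv)}]
Embed $K$ in $\Qpb$ by means of $v_1$. Put $\mathcal G:=\Gal(K/\Q)$, let $D$ be the decomposition group of $v_1$, and put $D':=D\times\langle J\rangle$. Then $[\mathcal G:D']=g$.
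Let $\theta\colon D'\to\{\pm1\}$ be the character with kernel $D$.
Write $v_i=\sigma_i^{-1}v_1$ with $\sigma_i\in\mathcal G$. We may take $\pi_1$ to be fixed by $D$, and $\pi_i=\sigma_i^{-1}\pi_1$.

For $\rho\in\mathcal G\setminus D'$, put $\ell(\rho):=\log_p(\rho\eta_1)$. Then $\ell(\rho h)=\theta(h)\ell(\rho)$ for $h\in D'$.
If $\rho$ runs over representatives of the non-trivial cosets $\rho D'$, the numbers $\rho\eta_1$ are units at $v_1$, and their divisors are non-zero with disjoint supports.
By Brumer's theorem, the corresponding $\ell(\rho)$ are linearly independent over $\overline\Q$.

The functions $\log_p\circ\,\sigma$ with $\sigma\in D\sigma_i$ form a system of coordinates on $W_i$.
For $j\ne i$ and $\tau\in D\sigma_j$, the $\tau$-coordinate of $\xi_{ij}$ is $\ell(\tau\sigma^{-1})$, where $\sigma\in D\sigma_i$ is arbitrary.
Let $c(\sigma)$ be the $\sigma$-coordinate of $u_i$, and extend $c$ to $\mathcal G$ by $c(J\sigma):=c(\sigma)$.
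This identifies $\Ker\Psi$ with the space of $J$-invariant functions $c\colon\mathcal G\to\Qpb$ such that
\[
c(\sigma)\,\ell(\tau\sigma^{-1})=c(\tau)\,\ell(\sigma\tau^{-1})\qquad\text{whenever }\tau\sigma^{-1}\notin D'.
\]
This space is stable under right translations and has dimension at most one. So, if it is non-zero, it is spanned by a homomorphism $\psi\colon\mathcal G/\langle J\rangle\to\overline\Q^\times$.
For $c=\psi$, the condition reads $\ell(\rho)=\psi(\rho)\ell(\rho^{-1})$ for all $\rho\notin D'$. By the linear independence, this is equivalent to
\begin{equation}\label{square}
\rho^2\in D'\quad\text{and}\quad\psi(\rho)=\theta(\rho^2)\qquad\text{for all }\rho\notin D'.
\end{equation}
We must show that such a $\psi$ exists if and only if $D$ is normal, $\mathcal G/D$ is abelian and $\mathcal G/D'$ has exponent $2$.
If these conditions hold, then $\psi(\rho):=\theta(\rho^2)$ is as required.

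Conversely, assume \eqref{square}. Then $D'$ contains all squares, so it is normal and $\mathcal G/D'$ has exponent $2$. For $h\in D'$ and $\rho\notin D'$, we have
\begin{equation}\label{psih}
\psi(h)=\psi(h\rho)\psi(\rho)^{-1}=\theta(h\rho h\rho^{-1})=\theta(h)\,\theta(\rho h\rho^{-1}).
\end{equation}
Thus $\theta(\rho h\rho^{-1})$ does not depend on $\rho\notin D'$.
Given $\rho\notin D'$, we can choose $\rho'\notin D'$ with $\rho\rho'\notin D'$, because $g\ge3$.
Comparing $\rho\rho'$ with $\rho'$, we see that $\theta$ is invariant under conjugation by $\rho$.
Hence $D$ is normal, and $\psi$ is trivial on $D'$ by \eqref{psih}. So $\psi(\rho)=\theta(\rho^2)$ for all $\rho\in\mathcal G$.
This means that squaring is a homomorphism $\mathcal G/D\to D'/D$, and therefore $\mathcal G/D$ is abelian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cfin}]
All the $n_i$ have the same value $n$, and $r$ is $0$ or $g$.

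Suppose that $r=0$. If $g=1$, then $\Gamma_{v_1}$ is open in $\Gamma$, so $C$ and $Z$ are finite.
Let $g\ge2$. Since $\mathcal E$ has rank at most $d-1$, Proposition \ref{central} and \eqref{rkC} give $\rank_{\Zp}Z\ge\binom g2n^2-gn+1$.
This is positive unless $(g,n)=(2,1)$. In that case $K$ is abelian, and $Z^+$ has rank one by Theorem \ref{C} (ii).

Suppose that $r=g$. If $\delta>0$, then $Z$ is infinite by Theorem \ref{B} (ii).
Note that a field as in (c) is abelian, since its Galois group has order at most $6$ and a central involution; so it has $\delta=0$ and $a_r\neq0$.
Now let $\delta=0$. If $g=1$, then $a_1\ne0$, and $Z$ is finite by Theorems \ref{B} (i) and \ref{C} (i).
By Theorem \ref{C} (iii) and (iv), the rank of $Z^+$ is $(n-1)^2$ for $g=2$, is $3n(n-1)$ for $g=3$, and is positive for $g\ge4$.
So, for $g\geq2$, it vanishes exactly in case (c), and there $Z^-$ is finite by Theorem \ref{B} (i).
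\end{proof}

\begin{rem}\label{order}
Suppose that $p$ splits completely in $K$ and that $\delta=0$. Then $\mathcal N_v=0$ for $v\mid p$ and $\mathcal E=0$, so that $\#Z^+=[M_{K^+}:K^+_\infty]\cdot\#C'$.
The elements $y_i:=[1+p]_{v_i}$ generate a subgroup of index $q$ in $\Gamma^-$, so the $y_i\wedge y_j$ generate a subgroup of index $q^{d-1}$ in $\ext\Gamma^-$.
Write $(\pi_i)=v_i^{h_i}$ and put $R_{ij}:=\log_{v_j}(\eta_i)/(h_i\log_p(1+p))$ for $j\neq i$. Then $\ext P_i$ is generated by $y_i\wedge[p]_{v_i}=-\sum_{j\ne i}R_{ij}\,y_i\wedge y_j$. Hence $C'=0$ for $d=1$, and
\[
\#C'=\begin{cases}
\#\,\Zp/(qR_{12},\,qR_{21})&(d=2),\\
\#\,\Zp/\bigl(q^2(R_{12}R_{23}R_{31}-R_{21}R_{32}R_{13})\bigr)&(d=3).
\end{cases}
\]
Together with Theorem \ref{B} (i), this gives $\#Z$ in case (c). When $M_K=\Kt$, this order can also be read off from the matrix of \cite{MO}.
\end{rem}

\section{Proof of Theorem \ref{D}}\label{sec5}
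\subsection{The maps $\beta_n$}

Let $K$ be an imaginary quadratic field with only one prime above $p$, and put $X:=X_{\Ki}$ and $\nu_n:=((1+S)^{p^n}-1)/S$.
The prime above $p$ is totally ramified in $\Ki/K$. Hence $A_{K_n}=X/S\nu_nX$ by \cite[Proposition 13.22]{Wa}.
Under this identification, $N_{K_n/K}$ is the natural projection and $\iota_n$ is multiplication by $\nu_n$.
Since $X/SX$ is finite, so is the kernel of $S$ on $X$. As $X=X^-$ has no non-trivial finite submodule, $S$ is injective on $X$.

\begin{lem}\label{beta}
Let $x\in A_K[p^n]$, let $\widetilde x\in X$ be a lift of $x$, and write $p^n\widetilde x=Sz$ with $z\in X$.
Then the equation for $y$ in \eqref{defbeta} is solvable, and for every solution, $N_{K_n/K}(y)$ and $z$ have the same image in $A_K/p^nA_K$.
In particular, $\beta_n$ is a well-defined homomorphism.
\end{lem}

\begin{proof}
Write $\nu_n=p^n+Sh(S)$. As $p$ is odd, $h(0)=\binom{p^n}2$ is divisible by $p^n$.
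The class $\iota_n(x)$ is represented by $\nu_n\widetilde x=S(z+h(S)\widetilde x)$.
By the injectivity of $S$, the solutions $y$ are exactly the classes of the elements of $z+h(S)\widetilde x+\nu_nX$.
Both $h(S)$ and $\nu_n$ lie in the ideal $(p^n,S)$, and $X/(p^n,S)X=A_K/p^nA_K$.
\end{proof}

\subsection{Generators and relations}

Put $Y:=(X_{\Kt})_{\Gal(\Kt/\Ki)}$, so that $Z=Y/SY$.
By \cite[Lemma 1]{Oz} and \cite[Lemmas 4.2 and 4.3]{MMOO}, restriction identifies $Y$ with the kernel of the surjection $X\to A_K\xrightarrow{\varphi}Q$, which we again denote by $\varphi$.
Thus $SY\subset SX\subset Y$ and $Y/SX=B$. Since $S$ is injective, it induces an isomorphism $Q=X/Y\to SX/SY$. We obtain an exact sequence
\begin{equation}\label{QZB}
0\to Q\to Z\to B\to0,
\end{equation}
in which $\varphi(z)\in Q$ is sent to the class of $Sz$.

Lift $x_j$ to $\widetilde x_j\in Y$ and write $p^{m_j}\widetilde x_j=Sz_j$.
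By \eqref{QZB}, the group $Z$ is generated by $Q$ and the $\widetilde x_j$, subject only to the relations $p^{m_j}\widetilde x_j=\varphi(z_j)$.
By Lemma \ref{beta}, we have $\varphi(z_j)\equiv t_j$ modulo $p^{m_j}Q$. After changing $\widetilde x_j$ by an element of $SX$, we may assume that $\varphi(z_j)=t_j$. This proves (i).

Multiplication by $p$ on \eqref{QZB} gives an exact sequence
\[
B[p]\to Q/pQ\to Z/pZ\to B/pB\to0,
\]
whose first map is $\varphi\beta_1$ by Lemma \ref{beta}. The group $Q$ is cyclic, and by Nakayama's lemma $\dim_{\Fp}Z/pZ$ is the minimal number of generators of $X_{\Kt}$. This proves (ii), and completes the proof of Theorem \ref{D}.

\begin{rem}
Suppose that $A_K$ is cyclic and non-trivial. Then $X\simeq\Zp[[S]]/(f)$ for a distinguished polynomial $f=a_0+a_1S+\cdots$ of degree $\lambda$.
By Lemma \ref{beta}, $\beta_1$ sends the generator $a_0/p$ of $A_K[p]$ to $-a_1$ modulo $p$. So $\beta_1\ne0$ exactly when $\lambda=1$, and Theorem \ref{D} (ii) specializes to \cite[Theorem 1.5 (ii)]{MMOO}.
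For general $A_K$, the construction \eqref{defbeta} is of the same kind as the ideal-theoretic formula for cup products of McCallum and Sharifi \cite{MS}.
\end{rem}

\end{document}
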